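\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[equation]{Example}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}

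\begin{document}
\title{Hyperlinear quantum groups act on the hyperfinite factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a countable unitary tensor category has an outer action of product type on the hyperfinite $\mathrm{II}_1$ factor if and only if it is the representation category of a compact quantum group of Kac type whose von Neumann algebra is Connes embeddable. A relative version of the construction covers a larger class, which contains the duals of all countable groups and is closed under direct and free products. We also show that every countable residually finite dimensional discrete quantum group has an action on the Jiang--Su algebra that remains outer on the tracial completion. This answers a question of Kitamura.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Popa and Shlyakhtenko \cite{PS} proved that every standard invariant comes from a subfactor of $L(\mathbb{F}_\infty)$. Whether the hyperfinite $\mathrm{II}_1$ factor $\cR$ is universal in the same way is a long-standing question \cite[Question 1.2]{BHP}, \cite[6.3.1]{Pop23}. In categorical terms, it asks which countable unitary tensor categories act outerly on $\cR$. Amenable categories do \cite{Pop94,HY}, and so do discrete groups, through their Bernoulli shifts.

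For a discrete quantum group $\Gamma$ dual to a compact quantum group $G$, the known substitute for the Bernoulli shift is an infinite tensor product of inner actions. Vaes \cite{Vae} builds it from a faithful unitary representation of $\Gamma$ with coefficients in $\cR$, and Kitamura \cite{Kit} from a separating family of finite dimensional ones. Both constructions need exact representations, and these are scarce: a Kazhdan group that is not residually finite has no faithful representation in $\cR$ \cite{Kir}, although it may be hyperlinear \cite{Tho}.

We show that approximate representations are enough, and that they describe the exact range of this method. An action on $\cR$ is of \emph{product type} if it preserves an increasing sequence of matrix subalgebras with dense union (Definition \ref{df_action}).

\begin{thm}[Theorem \ref{thm_existence}, Theorem \ref{thm_converse}]\label{main_product}
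For a countable unitary tensor category $\cC$, the following are equivalent.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item $\cC$ admits an outer action of product type on $\cR$.
\item $\cC\simeq\Rep G$ for a compact quantum group $G$ of Kac type such that $L^\infty(G)$ is Connes embeddable.
\end{enumerate}
\end{thm}

When $L^\infty(G)$ is Connes embeddable, $\Gamma$ is called \emph{hyperlinear} \cite{BCV}. This property passes to limits (Example \ref{eg_limit}), so the theorem realizes limits of standard invariants by hyperfinite subfactors. The related operation of intersecting standard invariants of commuting squares is treated by Nicoara \cite{Nic}.

The product of approximate representations is not an action of $\Gamma$. However, if the errors are summable, then they converge to a cocycle, and this is all that an action of $\Rep G$ requires. We do not claim this device as new for ordinary groups. It also combines with Bernoulli shifts. For this purpose, we introduce hyperlinearity relative to a grading by a discrete group, on which no approximation property is imposed (Definition \ref{df_relative}).

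\begin{thm}[Theorem \ref{thm_existence}, Section \ref{ssec_examples}]\label{main_relative}
If $\Gamma$ is relatively hyperlinear, then $\Rep G$ acts outerly on $\cR$. The relatively hyperlinear discrete quantum groups include the following, where $Q$ is an arbitrary countable group:
\begin{itemize}[leftmargin=1.5em]
\item all hyperlinear discrete quantum groups and all countable groups,
\item all semidirect products $\Lambda\rtimes Q$ with $\Lambda$ amenable and of Kac type,
\item all wreath products $\Lambda\wr Q$ with $\Lambda$ hyperlinear.
\end{itemize}
This class is closed under quantum subgroups, direct products, and free products.
\end{thm}

In the C*-algebraic setting, Kitamura \cite{Kit} constructs an action on the Jiang--Su algebra $\cZ$ that remains outer on the tracial completion, provided that $\Gamma$ has one inner faithful finite dimensional representation. He leaves open whether residual finite dimensionality suffices. We show that it does.

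\begin{thm}[Theorem \ref{thm_JiangSu}]\label{main_JiangSu}
Every residually finite dimensional discrete quantum group $\Gamma$ with $\ell^2(\Gamma)$ separable has a trace-preserving action on $\cZ$ whose extension to the von Neumann completion of $\cZ$ is outer.
\end{thm}

These results fall short of the general universality question. We do not know whether every discrete quantum group of Kac type acts outerly on $\cR$. Moreover, all the categories above have integer dimensions, so we obtain no new values for Jones' index problem \cite[Problem 1]{Jon}.

Section \ref{sec_prelim} fixes the conventions, and Section \ref{sec_approx} introduces relative hyperlinearity together with its examples. Theorems \ref{main_product} and \ref{main_relative} are proved in Section \ref{sec_R}, using the infinite tensor product of \cite{Vae}. Theorem \ref{main_JiangSu} is proved in Section \ref{sec_Z}. There we follow Jiang--Su \cite{JS} and borrow from \cite{Kit} the idea that polynomials in one representation commute. The new point is to take a mapping cylinder over the whole preceding algebra, which lets the representation change at every stage. Section \ref{sec_variants} treats UHF algebras and subfactors.

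\section{Preliminaries}\label{sec_prelim}

We use the following conventions.
\begin{itemize}[leftmargin=1.5em]
\item All tensor categories have countably many irreducible objects and are taken to be strict.
\item We write $\tr$ and $\Tr$ for the normalized and the unnormalized trace of a matrix algebra.
\item For a tracial von Neumann algebra $(M,\tau)$ and $x\in\cB(\cH,\cH')\otimes M$ with $\cH,\cH'$ finite dimensional, we put $\|x\|_2^2:=(\Tr\otimes\tau)(x^*x)$. Elements of $\cH\otimes M$ are regarded as columns.
\item We fix a free ultrafilter $\omega$ on the positive integers, and $\prod_\omega$ denotes the tracial ultraproduct.
\item For a unitary tensor category $\cC$, a \emph{word} is a finite sequence of non-trivial irreducible objects. We identify it with their tensor product, so that the empty word is the unit $\mathbf{1}$.
\end{itemize}

\subsection{Compact quantum groups}
We refer to \cite{NT} for the facts in this subsection. Let $G$ be a compact quantum group, and let $\Gamma$ be its dual. For $\pi\in\Irr G$, we write $V_\pi\in\cB(\cH_\pi)\otimes\cO(G)$ for the corresponding unitary. The matrix coefficients of the $V_\pi$ form a basis of $\cO(G)$. The Haar state $h$ is faithful on $\cO(G)$, and it is the unique state with $(\id\otimes h)(V_\pi)=0$ for all $\pi\neq\mathbf{1}$. We say that $G$ and $\Gamma$ are of \emph{Kac type} if $h$ is a trace. In that case, the transpose of $V_\pi$ is also unitary.

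Given unitaries $U_\pi\in\cB(\cH_\pi)\otimes B$ for $\pi\neq\mathbf{1}$ and a word $w=(\pi_1,\dots,\pi_k)$, we put
\[
\cH_w:=\cH_{\pi_1}\otimes\cdots\otimes\cH_{\pi_k},\qquad U_w:=(U_{\pi_1})_{1,k+1}\cdots(U_{\pi_k})_{k,k+1}.
\]
The family $(U_\pi)_\pi$ is the image of $(V_\pi)_\pi$ under a unital $*$-homomorphism $\cO(G)\to B$ if and only if
\begin{equation}\label{eq_rep}
(T\otimes1)U_v=U_w(T\otimes1)\quad\text{for all words $v,w$ and all $T\in\Hom(v,w)$.}
\end{equation}
By Woronowicz's Tannaka--Krein duality, a unitary tensor functor from $\cC$ to finite dimensional Hilbert spaces identifies $\cC$ with $\Rep G$ for some $G$.

\subsection{Actions}
We only need actions whose correspondences are free as right modules. They can be described as follows.

\begin{df}\label{df_action}
Let $A$ be a unital C*-algebra. An \emph{action} of $\cC$ on $A$ consists of non-zero finite dimensional Hilbert spaces $\cH_\pi$ and unital $*$-homomorphisms $\alpha_\pi\colon A\to\cB(\cH_\pi)\otimes A$ for irreducible $\pi\neq\mathbf{1}$, extended to words by $\alpha_{\mathbf 1}=\id$ and $\alpha_{vw}=(\id\otimes\alpha_w)\alpha_v$, together with linear maps
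\[
\Hom(v,w)\ni T\mapsto\alpha(T)\in\cB(\cH_v,\cH_w)\otimes A
\]
such that
\begin{enumerate}[leftmargin=*,label=(A\arabic*)]
\item $\alpha(T)\alpha_v(x)=\alpha_w(x)\alpha(T)$ for all $x\in A$,
\item $\alpha(1)=1$, $\alpha(ST)=\alpha(S)\alpha(T)$, and $\alpha(T^*)=\alpha(T)^*$,
\item $\alpha(1_u\otimes T)=1\otimes\alpha(T)$ and $\alpha(T\otimes1_u)=(\id\otimes\alpha_u)(\alpha(T))$ for all words $u$.
\end{enumerate}
If $A$ is a von Neumann algebra, we require each $\alpha_\pi$ to be normal. The action is \emph{outer} if every element intertwining $\alpha_v$ and $\alpha_w$ as in (A1) is of the form $\alpha(T)$.

An action on $\cR$ is of \emph{product type} if there are unital full matrix subalgebras $A_1\subset A_2\subset\cdots$ of $\cR$ with weakly dense union such that $\alpha_\pi(A_n)\subset\cB(\cH_\pi)\otimes A_n$ for all $n$ and $\pi$.
\end{df}

The correspondences $\cH_w\otimes A$ with left action $\alpha_w$ then form a unitary tensor functor on words. It extends to all of $\cC$ by semisimplicity, and outerness means that it is fully faithful. When $\cC=\Rep G$ and $\alpha(T)=T\otimes1$ for all $T$, the definition gives a left $\Gamma$-action in the usual sense (see \cite[Appendix A]{Kit}).

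\begin{lem}\label{lem_outer}
Suppose that $A$ has trivial center. An action on $A$ is outer if and only if, for every irreducible $\pi\neq\mathbf{1}$, the only $\xi\in\cH_\pi\otimes A$ satisfying
\begin{equation}\label{eq_central}
\alpha_\pi(x)\xi=\xi x\quad\text{for all }x\in A
\end{equation}
is $\xi=0$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Conversely, a unitary tensor functor is faithful and preserves conjugates. By Frobenius reciprocity, the space of intertwiners from $\alpha_v$ to $\alpha_w$ has the same dimension as the space of intertwiners from $\id$ to $\alpha_{\bar vw}$. Decomposing $\bar vw$ into irreducible objects, we see that this dimension is the multiplicity of $\mathbf{1}$ in $\bar vw$, which is $\dim\Hom(v,w)$.
\end{proof}

\section{Approximate unitary representations}\label{sec_approx}

\subsection{Hyperlinearity relative to a grading}
Let $Q$ be a countable group. A \emph{$Q$-grading} of $G$ is a map $\deg\colon\Irr G\to Q$ such that every irreducible summand of $\pi\otimes\sigma$ has degree $\deg\pi\deg\sigma$. The degree of a word is the product of the degrees of its letters. Thus $\Hom(v,w)\neq0$ implies $\deg v=\deg w$. We write $\lambda_g$ for the canonical unitaries in a crossed product by $Q$.

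\begin{df}\label{df_relative}
We say that $\Gamma$ is \emph{relatively hyperlinear} if there are a $Q$-grading of $G$, actions $\beta_n$ of $Q$ on $\cR$, and a unital $*$-homomorphism
\[
\Pi\colon\cO(G)\to\textstyle\prod_\omega(\cR\rtimes_{\beta_n}Q)
\]
such that $\tau\Pi=h$ and $(\id\otimes\Pi)(V_\pi)\in\cB(\cH_\pi)\otimes\cR^\omega\lambda_{\deg\pi}$ for all $\pi\in\Irr G$.
\end{df}

Such $\Gamma$ is of Kac type, and the case $Q=\{1\}$ is exactly hyperlinearity. We may always assume that the $\beta_n$ are outer, by tensoring them with the Bernoulli shift on $\cR^{\otimes Q}$.

\begin{lem}\label{lem_lift}
Suppose that $\Gamma$ is relatively hyperlinear. Then there are outer actions of $Q$ on copies $P_n$ of $\cR$ and unitaries $U^{(n)}_\pi\in\cB(\cH_\pi)\otimes P_n\lambda_{\deg\pi}$ such that
\begin{gather}
\sum_{n=1}^\infty\bigl\|(T\otimes1)U^{(n)}_v-U^{(n)}_w(T\otimes1)\bigr\|_2<\infty\quad\text{for all }T\in\Hom(v,w),\label{eq_summable}\\
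\lim_{n\to\infty}\bigl\|(\id\otimes\tau)(U^{(n)}_\pi)\bigr\|=0\quad\text{for all }\pi\neq\mathbf{1}.\label{eq_regular}
\end{gather}
If $Q=\{1\}$, the $P_n$ can instead be taken to be full matrix algebras of size at least $2$.
\end{lem}

\begin{proof}
The unitary $(\id\otimes\Pi)(V_\pi)\lambda_{\deg\pi}^*$ of $\cB(\cH_\pi)\otimes\cR^\omega$ lifts to a sequence of unitaries. Multiplying the lifts by $\lambda_{\deg\pi}$ gives unitaries of the required degree. By \eqref{eq_rep} and $\tau\Pi=h$, each of the norms in \eqref{eq_summable} and \eqref{eq_regular} tends to $0$ along $\omega$. Take a basis of each $\Hom(v,w)$, so that there are countably many norms to control. Pass to a subsequence whose $n$-th term makes the first $n$ of them smaller than $2^{-n}$. If $Q=\{1\}$, we start instead from an embedding of $L^\infty(G)$ into an ultraproduct of matrix algebras.
\end{proof}

\subsection{Examples}\label{ssec_examples}
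We use the direct, crossed, and free products of quantum groups from \cite{Wan1,Wan2}. Their Haar states are the tensor product, the canonical trace of the crossed product, and the free product of the Haar states, respectively.

\begin{eg}
A countable group $\Gamma$ is relatively hyperlinear. Indeed, take $Q=\Gamma$, $\deg=\id$, and $\Pi(g)=\lambda_g$.
\end{eg}

\begin{eg}
Let $Q$ act by automorphisms on an amenable discrete quantum group $\Lambda$ of Kac type, with compact dual $H$. For $\Gamma=\Lambda\rtimes Q$, we have $\cO(G)=\cO(H)\rtimes Q$ with its evident $Q$-grading. The algebra $L:=L^\infty(H)$ is injective \cite{BMT}. The group $S_\infty$ of finitary permutations is amenable and ICC, and it acts ergodically on $L^{\otimes\infty}$. Hence $P:=L^{\otimes\infty}\rtimes S_\infty$ is isomorphic to $\cR$. The diagonal $Q$-action on $L^{\otimes\infty}$ extends to $P$, and the first tensor factor gives an equivariant embedding $L\subset P$. The inclusion $\cO(G)\subset P\rtimes Q$ shows that $\Gamma$ is relatively hyperlinear.
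\end{eg}

\begin{eg}
Let $\Lambda$ be hyperlinear with compact dual $H$, and let $I$ be a non-empty countable $Q$-set. For the wreath product, $\cO(G)=\cO(H)^{\otimes I}\rtimes Q$. Apply a trace-preserving embedding $\cO(H)\to\cR^\omega$ in each tensor factor. This gives a trace-preserving $Q$-equivariant embedding $\cO(H)^{\otimes I}\to(\cR^{\otimes I})^\omega$, and hence an embedding as in Definition \ref{df_relative}.
\end{eg}

\begin{eg}\label{eg_limit}
Let $G$ and $G_1,G_2,\dots$ be closed quantum subgroups of the free unitary quantum group $\mathrm{U}^+(d)$. Suppose that, for every tensor product of the fundamental representation and its conjugate, the projections onto the $G_k$-invariant vectors converge to the projection onto the $G$-invariant vectors. The entries of these projections are the moments of the Haar states, so $h_{G_k}\to h_G$ pointwise on $\cO(\mathrm{U}^+(d))$. Pointwise limits of Connes embeddable traces are Connes embeddable. Therefore, if the dual of each $G_k$ is hyperlinear, then so is the dual of $G$.
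\end{eg}

\begin{prop}
Relative hyperlinearity passes to quantum subgroups, direct products, and free products of discrete quantum groups.
\end{prop}

\begin{proof}
For a quantum subgroup, restrict the grading and $\Pi$. For a direct product, take the product of the grading groups and the tensor product of the embeddings.

Let $\Gamma=\Gamma_1*\Gamma_2$, and let $Q_i$, $\beta_n^i$, and $\Pi_i$ be the data for $\Gamma_i$. Then $G$ is graded by $Q:=Q_1*Q_2$. Let $Q$ act on $P_n:=\cR\otimes\cR\otimes\cR$ through $\beta^1_n$ on the first factor, through $\beta^2_n$ on the second, and outerly on the third. Both $\Pi_i$ may be regarded as maps into $\mathbf{M}:=\prod_\omega(P_n\rtimes Q)$.

Since $P_n$ is an irreducible $\mathrm{II}_1$ subfactor of $P_n\rtimes Q$, Popa's theorem \cite[Theorem 0.1]{Pop14} says that $\prod_\omega P_n$ contains a Haar unitary free from any given separable subalgebra of $\mathbf{M}$. Choose such a unitary $u$ for the algebra generated by the images of $\Pi_1$ and $\Pi_2$. Then $\Pi_1$ and $u\Pi_2(\cdot)u^*$ have free images, and conjugation by $u$ preserves degrees. Their free product is the required embedding.
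\end{proof}

\section{Outer actions on the hyperfinite factor}\label{sec_R}

\begin{thm}\label{thm_existence}
If $\Gamma$ is relatively hyperlinear, then $\Rep G$ admits an outer action on $\cR$. If $\Gamma$ is hyperlinear, the action can be chosen of product type.
\end{thm}

\begin{proof}
Take $P_n$ and $U^{(n)}_\pi$ from Lemma \ref{lem_lift}, with the $P_n$ matrix algebras in the hyperlinear case. We put
\[
A_n:=P_1\otimes\cdots\otimes P_n\ \subset\ N_n:=(P_1\rtimes Q)\otimes\cdots\otimes(P_n\rtimes Q).
\]
The actions of $Q$ are outer, so $A_n'\cap N_n=\bC$. The tracial completion $M$ of $\bigcup_nA_n$ is isomorphic to $\cR$. Let $E_n\colon M\to A_n$ be the trace-preserving conditional expectation, which we also apply entrywise to matrices.

\medskip\paragraph{\bf Step 1}
We define the homomorphisms. For a word $w$, put
\[
W^{(n)}_w:=U^{(n)}_wU^{(n-1)}_w\cdots U^{(1)}_w\in\cB(\cH_w)\otimes A_n\lambda_{\deg w}^{\otimes n},
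\]
where $U^{(k)}_w$ acts on $\cH_w$ and on the $k$-th tensor factor of $N_n$. Operators on different legs commute, so
\begin{equation}\label{eq_W}
W^{(n)}_{vw}=(W^{(n)}_v)_{13}(W^{(n)}_w)_{23}.
\end{equation}
For $x\in A_n$, we define
\[
\alpha_w(x):=W^{(n)*}_w(1\otimes x)W^{(n)}_w.
\]
This lies in $\cB(\cH_w)\otimes A_n$, because $\lambda_g^{\otimes n}$ normalizes $A_n$. It does not depend on $n$, because $U_w^{(n+1)}$ commutes with $1\otimes A_n$. We have $(\tr\otimes\tau)\alpha_w=\tau$, so $\alpha_w$ extends to a unital normal $*$-homomorphism on $M$. By \eqref{eq_W}, we have $\alpha_{vw}=(\id\otimes\alpha_w)\alpha_v$.

\medskip\paragraph{\bf Step 2}
We define the intertwiners. For $T\in\Hom(v,w)$, put
\[
T_n:=W^{(n)*}_w(T\otimes1)W^{(n)}_v.
\]
If $T\neq0$, then $\deg v=\deg w$, and hence $T_n\in\cB(\cH_v,\cH_w)\otimes A_n$. Moreover, $\|T_n\|=\|T\|$ and
\begin{equation}\label{eq_Cauchy}
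T_{n+1}-T_n=W^{(n+1)*}_w\bigl((T\otimes1)U^{(n+1)}_v-U^{(n+1)}_w(T\otimes1)\bigr)W^{(n)}_v.
\end{equation}
By \eqref{eq_summable}, the sequence $T_n$ converges in $\|\cdot\|_2$ to some $\alpha(T)\in\cB(\cH_v,\cH_w)\otimes M$.

For each $n$, the assignment $T\mapsto T_n$ is linear, satisfies (A2), and satisfies (A1) for $x\in A_n$. By \eqref{eq_W}, it also satisfies
\[
(1_u\otimes T)_n=1\otimes T_n,\qquad (T\otimes1_u)_n=(W_u^{(n)})_{23}^*(T_n)_{13}(W_u^{(n)})_{23}=(\id\otimes\alpha_u)(T_n).
\]
On bounded sets, multiplication, the adjoint, and $\id\otimes\alpha_u$ are continuous for $\|\cdot\|_2$. Passing to the limit, we obtain (A1)--(A3). In the hyperlinear case, this action is of product type by construction.

\medskip\paragraph{\bf Step 3}
We show outerness. Let $\pi\neq\mathbf{1}$, and let $\xi\in\cH_\pi\otimes M$ satisfy \eqref{eq_central}. Since $\alpha_\pi(A_n)\subset\cB(\cH_\pi)\otimes A_n$, the element $\xi_n:=E_n(\xi)$ satisfies \eqref{eq_central} for $x\in A_n$. Thus the entries of $W^{(n)}_\pi\xi_n$ lie in $A_n'\cap N_n=\bC$. In other words,
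\[
\xi_n=W_\pi^{(n)*}(\eta_n\otimes1)\quad\text{for some }\eta_n\in\cH_\pi\text{ with }\|\eta_n\|=\|\xi_n\|_2\leq\|\xi\|_2.
\]
On $A_{n+1}$, the map $E_n$ is the restriction of the slice map $N_{n+1}\to N_n$ given by the trace of the last tensor factor. Applying this slice map to $\xi_{n+1}=W^{(n)*}_\pi U^{(n+1)*}_\pi(\eta_{n+1}\otimes1)$, we get
\[
\eta_n=(\id\otimes\tau)(U^{(n+1)}_\pi)^*\,\eta_{n+1}.
\]
Hence $\|\xi_n\|_2\to0$ by \eqref{eq_regular}. Since $\xi_n\to\xi$ in $\|\cdot\|_2$, we conclude that $\xi=0$, and Lemma \ref{lem_outer} applies.
\end{proof}

In the converse direction, no fiber functor is given in advance. We recover one as a limit.

\begin{thm}\label{thm_converse}
Suppose that $\cC$ admits an outer action of product type on $\cR$. Then $\cC\simeq\Rep G$ for a compact quantum group $G$ of Kac type such that $L^\infty(G)$ is Connes embeddable.
\end{thm}

\begin{proof}
Let $(A_n)_n$ be as in Definition \ref{df_action}, with trace-preserving conditional expectations $E_n$. Since $A_n$ is a full matrix algebra, there are unitaries $W^{(n)}_\pi\in\cB(\cH_\pi)\otimes A_n$ with $\alpha_\pi(x)=W^{(n)*}_\pi(1\otimes x)W^{(n)}_\pi$ for $x\in A_n$. We extend them to words by \eqref{eq_W}. Then $W_w^{(n)}$ implements $\alpha_w$ on $A_n$ in the same way.

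\medskip\paragraph{\bf Step 1}
We construct $G$. For $T\in\Hom(v,w)$, the element $E_n(\alpha(T))$ satisfies (A1) for $x\in A_n$. Hence
\[
E_n(\alpha(T))=W^{(n)*}_w(F_n(T)\otimes1)W^{(n)}_v
\]
for a unique $F_n(T)\in\cB(\cH_v,\cH_w)$. The maps $F_n$ are linear and contractive, and they preserve identities and adjoints. Since $E_n(\alpha(T))\to\alpha(T)$ boundedly in $\|\cdot\|_2$, we have $F_n(ST)-F_n(S)F_n(T)\to0$.

By (A3) and \eqref{eq_W}, we have $F_n(1_u\otimes T)=1\otimes F_n(T)$. We also have
\[
(\id\otimes\alpha_u)\bigl(E_n(\alpha(T))\bigr)=W^{(n)*}_{wu}(F_n(T)\otimes1\otimes1)W^{(n)}_{vu}.
\]
The left hand side converges to $\alpha(T\otimes1_u)$ in $\|\cdot\|_2$, and so $F_n(T\otimes1_u)-F_n(T)\otimes1\to0$.

After passing to a subsequence of $(A_n)_n$, we may assume that $F_n(T)$ converges to some $F(T)$ for every $T$. Then $F$ is a unitary tensor functor to finite dimensional Hilbert spaces. It identifies $\cC$ with $\Rep G$ for a compact quantum group $G$.

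\medskip\paragraph{\bf Step 2}
We construct approximate representations. For $n<m$, put $U^{(n,m)}_w:=W^{(m)}_wW^{(n)*}_w$. This unitary commutes with $1\otimes A_n$, so it belongs to $\cB(\cH_w)\otimes(A_n'\cap A_m)$. In particular, $(U_w^{(n,m)})_{23}$ commutes with $(W_v^{(n)})_{13}$, and \eqref{eq_W} gives $U^{(n,m)}_{vw}=(U^{(n,m)}_v)_{13}(U^{(n,m)}_w)_{23}$. Furthermore,
\[
(F_m(T)\otimes1)U^{(n,m)}_v-U^{(n,m)}_w(F_n(T)\otimes1)=W^{(m)}_w\bigl(E_m(\alpha(T))-E_n(\alpha(T))\bigr)W^{(n)*}_v.
\]
It follows that
\begin{equation}\label{eq_asymptotic}
\lim_{n\to\infty}\ \sup_{m>n}\ \bigl\|(F(T)\otimes1)U^{(n,m)}_v-U^{(n,m)}_w(F(T)\otimes1)\bigr\|_2=0.
\end{equation}

\medskip\paragraph{\bf Step 3}
We identify the trace. Fix $n$ and $\pi\neq\mathbf{1}$, and put $K_m:=(\id\otimes\tau)(U^{(n,m)}_\pi)$. We claim that $K_m\to0$.

Otherwise, there are $c>0$ and, for infinitely many $m$, unit vectors $\eta_m\in\cH_\pi$ with $\|K_m^*\eta_m\|\geq c$. The contraction $\xi_m:=W^{(m)*}_\pi(\eta_m\otimes1)$ satisfies \eqref{eq_central} for $x\in A_m$. Since $E_n$ agrees with $\tau$ on $A_n'\cap A_m$, we have
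\[
E_n(\xi_m)=W^{(n)*}_\pi(K_m^*\eta_m\otimes1).
\]
A weak cluster point $\xi$ of $(\xi_m)_m$ satisfies \eqref{eq_central} for all $x\in\cR$. As $A_n$ is finite dimensional, it also satisfies $\|E_n(\xi)\|_2\geq c$. This contradicts outerness and proves the claim.

By the claim, we can choose $m(n)>n$ so that $(\id\otimes\tau)(U_\pi^{(n,m(n))})\to0$ for every $\pi\neq\mathbf{1}$. By \eqref{eq_asymptotic} and \eqref{eq_rep}, these unitaries define a unital $*$-homomorphism $\Pi\colon\cO(G)\to\prod_\omega A_{m(n)}$. The state $\tau\Pi$ vanishes on the coefficients of all non-trivial irreducible representations, so it equals $h$. Hence $h$ is a trace, and $\Pi$ extends to an embedding of $L^\infty(G)$.
\end{proof}

\section{Outer actions on the Jiang--Su algebra}\label{sec_Z}

Recall that $\Gamma$ is \emph{residually finite dimensional} (RFD) if the finite dimensional $*$-representations of $\cO(G)$ separate points. For such a representation $\theta$ on $\cV_\theta$, we put
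\[
V_{\pi,\theta}:=(\id\otimes\theta)(V_\pi),\qquad K_{\pi,\theta}:=(\id\otimes\tr)(V_{\pi,\theta}).
\]
We write $\varepsilon$ for the counit, and $\theta\odot\theta'$ for the representation on $\cV_\theta\otimes\cV_{\theta'}$ with
\[
V_{\pi,\theta\odot\theta'}=(V_{\pi,\theta'})_{13}(V_{\pi,\theta})_{12}.
\]
Note that $K_{\pi,\theta\odot\theta'}=K_{\pi,\theta'}K_{\pi,\theta}$. The next lemma is a standard argument (cf.\ \cite{BCF}).

\begin{lem}\label{lem_RFD}
If $\Gamma$ is RFD, there are finite dimensional representations $\vartheta_n$ such that $K_{\pi,\vartheta_n}\to0$ for all $\pi\neq\mathbf{1}$. In particular, $\Gamma$ is of Kac type and hyperlinear.
\end{lem}

\begin{proof}
Given finitely many $\pi\neq\mathbf{1}$, choose $\theta$ that is injective on the span of $1$ and their coefficients. Suppose that $K_{\pi,\theta}\eta=z\eta$ with $\|\eta\|=|z|=1$. The coefficient $(\eta^*\otimes1)V_{\pi,\theta}(\eta\otimes1)$ is a contraction with normalized trace $z$, so it equals $z1$. This contradicts the choice of $\theta$. Hence each $K_{\pi,\theta}$ has spectral radius less than $1$, and a high $\odot$-power of $\theta$ makes all of them as small as we wish.
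\end{proof}

For a unital C*-algebra $B$ with a left $\Gamma$-action $\gamma$, let $B_\theta$ be $\cB(\cV_\theta)\otimes B$ with the left $\Gamma$-action
\[
x\otimes b\mapsto(V_{\pi,\theta})_{12}^*\,x_2\,\gamma_\pi(b)_{13}\,(V_{\pi,\theta})_{12}.
\]
We have $B_\varepsilon=B$ and $(B_{\theta'})_\theta=B_{\theta\odot\theta'}$. The block diagonal inclusion $B_\theta\oplus B_{\theta'}\subset B_{\theta\oplus\theta'}$ is equivariant, and so is $\id\otimes f\colon B_\theta\to C_\theta$ for any equivariant $f\colon B\to C$.

We call $B$ \emph{admissible} if it is separable, nuclear, and in the UCT class, if $K_0(B)=\bZ[1]\cong\bZ$ and $K_1(B)=0$, and if the unital equivariant $*$-homomorphisms $B\to\bC_\theta$ separate points.

\begin{lem}\label{lem_cylinder}
Let $B$ be admissible, let $\phi\colon B\to\bC_\theta$ be a unital equivariant $*$-homomorphism, and put $k:=\dim\cV_\theta$. There are an admissible $B'$ and a unital equivariant embedding $\iota\colon B\to B'$ with the following properties.
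\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item If $\phi(b)\neq0$, then $\iota(b)$ is full in $B'$.
\item Every tracial state $\tau$ on $B'$ satisfies $\|\tau\iota-\tr\phi\|\leq2/(k+1)$.
\item There is an equivariant surjection $e\colon B'\to(B_{\theta\oplus\varepsilon})_\theta$ with $e\iota(b)=\phi(b)\otimes1$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the unital equivariant $*$-homomorphisms
\[
\Phi\colon B\ni b\mapsto\phi(b)\otimes1\in B_\theta,\qquad\Phi^+\colon B\ni b\mapsto\Phi(b)\oplus b\in B_{\theta\oplus\varepsilon}.
\]
By distributivity, we identify
\[
\theta\odot(\theta\oplus\varepsilon)=(\theta\odot\theta)\oplus\theta=(\theta\oplus\varepsilon)\odot\theta=:\rho.
\]
Under this identification, $(\id\otimes\Phi^+)\Phi(b)$ and $(\id\otimes\Phi)\Phi^+(b)$ both equal $\bigl((\phi(b)\otimes1)\oplus\phi(b)\bigr)\otimes1_B$. We define
\[
B':=\bigl\{(b_0,f,b_1)\in B_\theta\oplus C([0,1],B_\rho)\oplus B_{\theta\oplus\varepsilon}\ \big|\ f(0)=(\id\otimes\Phi^+)(b_0),\ f(1)=(\id\otimes\Phi)(b_1)\bigr\}
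\]
with the componentwise action. We set $\iota(b):=(\Phi(b),f_b,\Phi^+(b))$, where $f_b$ is the constant function with the common value above. The map $\iota$ is unital and equivariant, and it is injective because $\Phi^+$ is.

Let $\ev_0$ and $\ev_1$ be the projections to $b_0$ and $b_1$, and let $\ev_t$ be the evaluation of $f$ for $0<t<1$. These are equivariant surjections onto matrix algebras over $B$, and they are the fiber maps of the $C([0,1])$-algebra $B'$. Thus every irreducible representation and every extremal tracial state of $B'$ factors through one of them. Moreover,
\[
\ev_t\iota(b)=\phi(b)\otimes1\quad(t<1),\qquad\ev_1\iota(b)=(\phi(b)\otimes1)\oplus b.
\]
Each of these elements is full if $\phi(b)\neq0$, which gives (1). The summand $b$ has trace weight $1/(k+1)$, which gives (2). For (3), take $e:=\ev_{1/2}$.

It remains to check admissibility. The extension
\[
0\to C_0((0,1),B_\rho)\to B'\to B_\theta\oplus B_{\theta\oplus\varepsilon}\to0
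\]
shows that $B'$ is separable, nuclear, and in the UCT class. Its six-term sequence reduces to
\[
0\to K_0(B')\to\bZ^2\xrightarrow{(x_0,x_1)\mapsto(k+1)x_0-kx_1}\bZ\to K_1(B')\to0.
\]
Hence $K_1(B')=0$, and $K_0(B')$ is freely generated by $(k,k+1)=[1]$. Finally, the maps $(\id\otimes\phi')\ev_t$ with $\phi'\colon B\to\bC_{\theta'}$ separate the points of $B'$.
\end{proof}

\begin{thm}\label{thm_JiangSu}
If $\Gamma$ is RFD, then there is a trace-preserving left $\Gamma$-action on $\cZ$ that extends to an outer action on the von Neumann completion of $\cZ$.
\end{thm}

\begin{proof}
Take $\vartheta_n$ from Lemma \ref{lem_RFD}.

\medskip\paragraph{\bf Step 1}
We construct admissible algebras $B_1\subset B_2\subset\cdots$ and equivariant surjections $\psi_n\colon B_n\to\bC_{\rho_n}$, beginning with $B_1=\bC$ and $\rho_1=\varepsilon$. Once $B_j$ has been constructed, we fix a dense sequence in its unit sphere.

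Suppose that $B_n$ and $\psi_n$ are given. Let $S_n$ consist of the first $n$ terms of the sequences fixed for $B_1,\dots,B_n$. By admissibility, a finite direct sum of equivariant representations gives $\phi'_n\colon B_n\to\bC_{\theta'_n}$ with $\|\phi_n'(b)\|>1/2$ for all $b\in S_n$. We put
\[
\theta_n:=(\rho_n\odot\vartheta_n)\oplus\theta'_n,\qquad\phi_n:=(\psi_n\otimes1)\oplus\phi'_n\colon B_n\to\bC_{\theta_n}.
\]
Replacing $\vartheta_n$ by a multiple does not change $K_{\pi,\vartheta_n}$. We may therefore assume that $\dim\cV_{\theta_n}\geq n$ and that the summand $\theta'_n$ has relative dimension at most $1/(2n)$.

Apply Lemma \ref{lem_cylinder} to $\phi_n$, and put $B_{n+1}:=B_n'$ and $\psi_{n+1}:=(\id\otimes\psi_n)e$. Then $\psi_{n+1}$ is an equivariant surjection onto $\bC_{\rho_{n+1}}$, where $\rho_{n+1}:=\theta_n\odot(\theta_n\oplus\varepsilon)\odot\rho_n$, and
\begin{equation}\label{eq_psi}
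\psi_{n+1}(b)=\phi_n(b)\otimes1\quad\text{for }b\in B_n.
\end{equation}

\medskip\paragraph{\bf Step 2}
We examine the inductive limit $B$ with its left $\Gamma$-action $\gamma$. It is unital, separable, nuclear, and in the UCT class, with $K_0(B)=\bZ[1]$ and $K_1(B)=0$.

If $0\neq b\in B_j$, then $\phi_n(b)\neq0$ for large $n$ by the choice of $S_n$. So $b$ is full in $B_{n+1}$ by Lemma \ref{lem_cylinder} (1). Every non-zero ideal of $B$ meets some $B_j$ non-trivially, and hence $B$ is simple.

Every $B_n$ has a tracial state, so $B$ has one. By Lemma \ref{lem_cylinder} (2), any tracial state $\tau$ on $B$ satisfies
\begin{equation}\label{eq_trace}
\|\tau|_{B_n}-\tr\psi_n\|\leq\frac{2}{n+1}+\frac1n.
\end{equation}
Thus $\tau$ is unique, and it is the pointwise limit of $\tr\psi_n$.

Since $\Gamma$ is of Kac type, the transpose of $V_{\pi,\rho_n}$ is unitary. This gives $(\id\otimes\tr)(V_{\pi,\rho_n}^*(1\otimes x)V_{\pi,\rho_n})=\tr(x)1$ for all $x\in\bC_{\rho_n}$, and therefore $(\id\otimes\tau)\gamma_\pi=\tau(\cdot)1$. Consequently, $\gamma$ extends to the GNS completion $M$ of $B$, which is a factor by the uniqueness of $\tau$.

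\medskip\paragraph{\bf Step 3}
We show that the action on $M$ is outer. Let $\pi\neq\mathbf{1}$, and let $\xi\in\cH_\pi\otimes M$ be a contraction satisfying \eqref{eq_central}. By Kaplansky's density theorem, there are contractions $\xi_n\in\cH_\pi\otimes B_n$ with $\|\xi_n-\xi\|_2\to0$. Then
\[
\sup_{u}\|\gamma_\pi(u)\xi_n-\xi_nu\|_2\leq2\|\xi_n-\xi\|_2\to0,
\]
where $u$ runs over the unitaries of $B_{n+1}$. By \eqref{eq_trace}, the supremum still tends to $0$ after we apply $\psi_{n+1}$.

Every unitary of the matrix algebra $\bC_{\rho_{n+1}}$ is an exponential, so it lifts to a unitary of $B_{n+1}$. We use the unitaries $(v\oplus1)\otimes1$, where $v$ is a unitary on the summand $\rho_n\odot\vartheta_n$ of $\theta_n$. This summand has relative dimension at least $1/2$. Put $Y_n:=V_{\pi,\rho_n\odot\vartheta_n}$ and $\zeta_n:=\psi_n(\xi_n)\otimes1$. By \eqref{eq_psi} and equivariance, we obtain
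\[
\sup_v\|Y_n^*(1\otimes v)Y_n\zeta_n-\zeta_nv\|_2=\sup_v\|(1\otimes v)Y_n\zeta_nv^*-Y_n\zeta_n\|_2\to0.
\]
Averaging over $v$ shows that $\|Y_n\zeta_n-\eta_n\otimes1\|_2\to0$, where
\[
\eta_n:=(\id\otimes\tr)(Y_n\zeta_n)=K_{\pi,\vartheta_n}\,(\id\otimes\tr)\bigl(V_{\pi,\rho_n}\psi_n(\xi_n)\bigr).
\]
Now $\|\eta_n\|\leq\|K_{\pi,\vartheta_n}\|\to0$, and so $\|\psi_n(\xi_n)\|_2=\|Y_n\zeta_n\|_2\to0$. By \eqref{eq_trace}, we get $\|\xi_n\|_2\to0$, that is, $\xi=0$. Lemma \ref{lem_outer} gives outerness.

\medskip\paragraph{\bf Step 4}
Unital simple separable nuclear $\cZ$-stable C*-algebras in the UCT class are classified by $K$-theory and traces \cite[Theorem A]{CGSTW}. Hence $B\otimes\cZ\cong\cZ$. The action $\gamma\otimes\id$ is trace-preserving, and it extends to the completion $M\mathbin{\bar\otimes}\cR$. A solution of \eqref{eq_central} for this extension commutes with $1\otimes\cR$. It therefore lies in $\cH_\pi\otimes M$ and vanishes by Step 3.
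\end{proof}

\section{Variants and applications}\label{sec_variants}

\subsection{UHF algebras}
When the approximation holds in the operator norm, Theorem \ref{thm_existence} has a C*-algebraic version that needs no exact representation.

\begin{thm}\label{thm_UHF}
Suppose that there are unitaries $U^{(n)}_\pi\in\cB(\cH_\pi)\otimes\bM_{k_n}$ satisfying \eqref{eq_regular} and
\[
\lim_{n\to\infty}\|(T\otimes1)U^{(n)}_v-U^{(n)}_w(T\otimes1)\|=0\quad\text{for all }T\in\Hom(v,w).
\]
Then, for every integer $d\geq2$, there is an action of $\Rep G$ on $\bM_{d^\infty}$ that extends to an outer action on the von Neumann completion.
\end{thm}

\begin{proof}
Replace $U^{(n)}$ by a direct sum of many copies of itself and fewer than $k_n$ copies of the counit. We may thus assume that each $k_n$ is a positive power of $d$, without affecting the hypotheses. After passing to a subsequence, the errors are summable in the operator norm. By \eqref{eq_Cauchy}, the elements $T_n$ in the proof of Theorem \ref{thm_existence} now converge in norm. So the action constructed there restricts to the norm closure of $\bigcup_nA_n$, which is $\bM_{d^\infty}$.
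\end{proof}

\begin{cor}
The conclusion of Theorem \ref{thm_UHF} holds for every coamenable $G$ of Kac type such that $C(G)$ satisfies the UCT.
\end{cor}

\begin{proof}
The algebra $C(G)$ is separable and nuclear \cite{BMT}, and $h$ is a faithful trace on it. By \cite[Theorem A]{TWW}, $h$ is quasidiagonal. That is, there are unital completely positive maps $\phi_n\colon C(G)\to\bM_{k_n}$ that are asymptotically multiplicative in norm and satisfy $\tr\phi_n\to h$. Take $U^{(n)}_\pi$ to be a unitary in a polar decomposition of $(\id\otimes\phi_n)(V_\pi)$.
\end{proof}

\subsection{Subfactors}
Banica \cite{Ban} associates to a finite dimensional unitary representation $\pi$ of $G$ the standard invariant formed by the endomorphism algebras of the alternating tensor products of $\pi$ and $\bar\pi$.

\begin{cor}
If $\Gamma$ is relatively hyperlinear, then for every non-zero $\pi\in\Rep G$ this standard invariant is realized by a subfactor of $\cR$ of index $(\dim\cH_\pi)^2$. The subfactor is irreducible when $\pi$ is.
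\end{cor}

\begin{proof}
Extend the action of Theorem \ref{thm_existence} to direct sums, and consider $\alpha_\pi(\cR)\subset\cB(\cH_\pi)\otimes\cR$. Its higher relative commutants are the endomorphism algebras of the alternating tensor products of the bimodule $\cH_\pi\otimes L^2(\cR)$ and its conjugate. Outerness identifies these with the corresponding algebras in $\Rep G$. The left and right dimensions of the bimodule are $\dim\cH_\pi$ and $\dim\cH_{\bar\pi}$, and their product is the index.
\end{proof}

Together with Lemma \ref{lem_RFD} and Example \ref{eg_limit}, this applies to every limit of closed quantum subgroups of $\mathrm{U}^+(d)$ with RFD duals. The limit itself need not have an RFD dual.

\end{document}
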